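\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\BN}{\mathsf{BN}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}

\begin{document}
\title{How to Pick a Model in Company}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{whitmeyer} axiomatizes Berk-Nash equilibrium for one decision maker with finitely many full-support models. I characterize it in games, for every fixed number of players, with compact sets of models and no restriction on supports. This covers every game in the formal framework of \citet{ep}. Even with one player the hypotheses are weaker than Whitmeyer's: a report received at an action in use must be ignored only if the models agree on its entire conditional distribution. The characterization also holds on the domain in which no outcome is impossible.
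\end{abstract}

\section{Firm rivals}

Two firms post prices. Each sees its own sales, which depend on both prices, and each keeps a stock of models that turn its own price into a sales forecast. The models may leave out the rival altogether. There may be a continuum of them, and some may rule out a level of sales that does occur. Which prices and which beliefs should we expect?

A \emph{rule} answers this question in every such market by naming a set of \emph{assessments}, each of which gives every firm a pricing policy and a belief over its models. For a monopolist with finitely many models, none of which rules anything out, \citet[Theorem~3.1]{whitmeyer} shows that eight axioms and two regularity conditions leave only Berk-Nash equilibrium.

Seven of his axioms can be read firm by firm. Listing a lottery over prices as an extra option changes nothing (Axiom~\ref{ax:RR}). A firm may swap the payoffs of outcomes it thinks equally likely (Axiom~\ref{ax:PS}), or average two payoff functions that support the same assessment (Axiom~\ref{ax:PC}). It does not settle on a price that is sure to pay less than another (Axiom~\ref{ax:SP}), and payoffs may be halved (Axiom~\ref{ax:HS}). When nothing is at stake, discarding other models does not upset the comparison between two of them (Axiom~\ref{ax:SM}), and a correct model beats an incorrect one (Axiom~\ref{ax:EF}).

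The remaining axiom tells a firm to ignore a payoff-irrelevant report whenever its models agree on the probabilities of those realizations that can actually occur. They may disagree wildly about the others. Whitmeyer's derivation of the likelihood criterion relies on this freedom, since it parks the models' disagreements on impossible events. I ask for less. At a price it uses, the firm must ignore the report only if its models agree about every realization. Reports at prices it does not use are also ignored and, when nothing is at stake, so are the true consequences of price pairs that are never posted (Axiom~\ref{ax:IF}).

Theorem~\ref{thm:main} says that these axioms, with weaker forms of the two regularity conditions, single out Berk-Nash equilibrium for any fixed number of players. The sets of models may be finite or compact, and zero probabilities may be allowed everywhere, only in the truth, or nowhere. No axiom compares games with different numbers of players. Whitmeyer's characterization is a special case (Corollary~\ref{cor:verbatim}), and games with private signals are covered through their strategic forms (Corollary~\ref{cor:signals}).

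\section{Fitting with less}\label{sec:fit}

Every result is stated for one or more of three \emph{regimes}. In the \emph{interior} regime, true distributions and forecasts have full support. In the \emph{standard} regime, which is Whitmeyer's, only forecasts must. In the \emph{unrestricted} regime, neither must. Independently of the regime, sets of models range either over all nonempty finite sets or over all nonempty compact metrizable spaces. In the second case forecasts are continuous in the model.

I begin with inference alone. Fix a finite set $\Omega$ with a distribution $\pi$. Later $\Omega$ will list what the other players see; on a first reading it can be a point. A \emph{truth} on a finite set of outcomes $Z$ is a distribution $P$ on $\Omega\times Z$ whose first marginal is $\pi$. Its second marginal is $\bar P$. A \emph{forecast} is a distribution $Q$ on $Z$, and its expected log likelihood is
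\[L(P,Q)\coloneqq\sum_z\bar P(z)\log Q(z)\in[-\infty,0].\]
Throughout, $0\cdot(-\infty)=0$. A \emph{menu} is a family of forecasts $\mathbf Q=(Q_\theta)_{\theta\in\Theta}$. A \emph{model-selection rule} picks a nonempty set $C(P,\mathbf Q)\subseteq\Theta$ for each truth and menu allowed by the regime.

Let $\rho\colon W\to Z$ be onto, with $W$ finite, and let $\widehat P$ be a truth on $W$ that $\rho$ carries to $P$. Suppose that
\begin{equation}\label{eq:neutral}
\widehat Q_\theta(w)=Q_\theta(\rho(w))R(w)\qquad(\theta\in\Theta,\ w\in W),
\end{equation}
where $R\ge0$ sums to one on each set $\rho^{-1}(z)$ and is positive at every $w$ of positive true probability. I call $(\widehat P,\widehat{\mathbf Q})$ a \emph{neutral refinement} of $(P,\mathbf Q)$. In words, $\rho$ is a sufficient statistic for the refined menu. The common conditional forecast $R$ need not be correct. Consider three properties.
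\begin{enumerate}[label=(\roman*),nosep]
\item \textbf{Model-menu consistency.} If a two-element set $N\subseteq\Theta$ meets $C(P,\mathbf Q)$, then $C(P,\mathbf Q|_N)=C(P,\mathbf Q)\cap N$.
\item \textbf{Binary exact fit.} If $\Theta=\{\theta,\phi\}$ and $Q_\phi=\bar P\ne Q_\theta$, then $C(P,\mathbf Q)=\{\phi\}$.
\item \textbf{Sufficiency.} Neutral refinements do not change the selected set.
\end{enumerate}

\begin{proposition}\label{prop:fit}
In each regime, every model-selection rule with properties (i)--(iii) satisfies
\[C(P,\mathbf Q)\subseteq\argmax_{\theta\in\Theta}L(P,Q_\theta).\]
\end{proposition}

The rule need not be continuous, and it may depend on the names of the models. Properties (i) and (ii) are Whitmeyer's. He obtains this inclusion in the standard regime from a stronger form of (iii), in which the models need only agree at observations of positive true probability.

The proof is in Appendix~\ref{app:fit}. It treats a comparison of two forecasts as an object that can be added to another by running the two experiments side by side. Properties (i) and (iii) turn these objects into an abelian group. Two copies of the same experiment then show that the class of a comparison depends on the forecasts only through their likelihood ratio. Finally, each comparison with a positive expected log likelihood ratio is a finite sum of comparisons settled by (ii).

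\section{Berk-Nash for everyone}\label{sec:games}

Fix players $1,\ldots,n$. Player $i$ has a finite nonempty set of actions $A_i$ and a set of models $\Theta_i$. Each $b\in A_i$ comes with a finite nonempty set of outcomes $Z_{ib}$, a payoff function $u_{ib}\colon Z_{ib}\to\mathbb R$, and forecasts $Q_{i\theta b}\in\Delta(Z_{ib})$ for $\theta\in\Theta_i$. An action profile $a\in\prod_iA_i$ generates outcomes according to the true distribution $P_a\in\Delta(\prod_iZ_{ia_i})$, whose $i$th marginal is $P_{ia}$. These data form a \emph{game} $G=(u,P,Q)$. A \emph{domain} consists of all $n$-player games in one regime, with either finite or compact sets of models. Thus there are six domains for each $n$.

An \emph{assessment} $(\sigma,\nu)$ gives each player a mixed action $\sigma_i\in\Delta(A_i)$ and a Borel belief $\nu_i\in\Delta(\Theta_i)$. Players randomize independently. When the profile $a$ is played with certainty, I write $(a,\nu)$ and call the assessment \emph{pure}. Put
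\[m_i(b,\theta)\coloneqq\sum_zQ_{i\theta b}(z)u_{ib}(z)\qquad\text{and}\qquad\ell_i(a,\theta)\coloneqq\sum_zP_{ia}(z)\log Q_{i\theta a_i}(z),\]
and extend both to mixed actions and beliefs by taking expectations. The set $\BN(G)$ of Berk-Nash assessments is defined by
\begin{equation}\label{eq:BN}
\supp\sigma_i\subseteq\argmax_{b\in A_i}m_i(b,\nu_i)\quad\text{and}\quad\supp\nu_i\subseteq\argmax_{\theta\in\Theta_i}\ell_i(\sigma,\theta)\quad\text{for all }i.
\end{equation}
Following Whitmeyer, these are the \emph{choice} and \emph{fitting} conditions. If $\ell_i(\sigma,\cdot)\equiv-\infty$, every model is a maximizer.

A \emph{rule} $F$ maps each game in the domain to a set of assessments. It is \emph{total} if $F(G)\neq\emptyset$ whenever all forecasts in $G$ have full support. Write $G^k\to G$ if these games lie in the domain, have the same actions, models, outcomes, and true distributions, and the payoffs and forecasts converge uniformly. The rule is \emph{closed} if $(\sigma,\nu)\in F(G)$ whenever $G^k\to G$, $\nu^k\to\nu$ weakly, and $(\sigma,\nu^k)\in F(G^k)$ for all $k$. This is less than a closed graph, because neither the truth nor $\sigma$ moves.

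For the first axiom, replace $A_i$ by a finite set $B$ whose elements are attached to lotteries $\lambda_b\in\Delta(A_i)$, with every degenerate lottery represented. When $i$ picks $b$, an action $c$ is drawn from $\lambda_b$ and the original game is played with $c$. Player $i$'s outcome is the pair $(c,z)$, where $c\in\supp\lambda_b$ and $z\in Z_{ic}$. It pays $u_{ic}(z)$, and model $\theta$ gives it probability $\lambda_b(c)Q_{i\theta c}(z)$. The other players' outcomes, payoffs, and forecasts are as before.

\begin{axiom}[Randomization]\label{ax:RR}
An assessment $((\widehat\sigma_i,\sigma_{-i}),\nu)$ is selected in the new game exactly when $((\sum_b\widehat\sigma_i(b)\lambda_b,\sigma_{-i}),\nu)$ is selected in the old one.
\end{axiom}

Next, say that $\widehat G$ \emph{refines} $G$ for player $i$ if it differs from $G$ only in replacing each $Z_{ib}$ by a finite set $W_b$, with an onto map $\rho_b\colon W_b\to Z_{ib}$. These maps must carry the true distributions and forecasts of $\widehat G$ to those of $G$, and $\widehat u_{ib}=u_{ib}\circ\rho_b$. Given $\sigma_{-i}$, the refinement is \emph{neutral at} $b$ if the forecasts at $b$ are related as in \eqref{eq:neutral}, with true probabilities computed under $(b,\sigma_{-i})$. Renaming outcomes is an example.

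\begin{axiom}[Feedback]\label{ax:IF}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $\widehat G$ refines $G$ for player $i$ and, given $\sigma_{-i}$, is neutral at every $b\in\supp\sigma_i$, then $(\sigma,\nu)\in F(\widehat G)$ exactly when $(\sigma,\nu)\in F(G)$.
\item If all payoffs are zero, changing the true distributions at profiles other than $a$ does not affect whether $(a,\nu)$ is selected.
\end{enumerate}
\end{axiom}

In the next four axioms, $(a,\nu)$ is a pure assessment and $\overline Q_{ib}\coloneqq\int Q_{i\theta b}\,d\nu_i(\theta)$.

\begin{axiom}[Payoff symmetry]\label{ax:PS}
If $(a,\nu)$ is selected, it stays selected when, for one player $i$, each $u_{ib}$ is composed with a permutation of $Z_{ib}$ that preserves $\overline Q_{ib}$.
\end{axiom}

\begin{axiom}[Midpoints]\label{ax:PC}
If $(a,\nu)$ is selected in two games that differ only in one player's payoffs, it is selected when those payoffs are replaced by their average.
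\end{axiom}

\begin{axiom}[Separated payoffs]\label{ax:SP}
If $\min u_{ib}>\max u_{ia_i}$ for some $i$ and $b\in A_i$, then $(a,\nu)$ is not selected.
\end{axiom}

\begin{axiom}[Halving]\label{ax:HS}
If $(a,\nu)$ is selected, it stays selected when all payoffs are halved.
\end{axiom}

Call a game \emph{idle} if every player has one action and all payoffs are zero. For an idle game $G$, let $C_i(G)$ be the union of $\supp\nu_i$ over the selected assessments.

\begin{axiom}[Model menus]\label{ax:SM}
If $G$ is idle and a two-element set $N\subseteq\Theta_i$ meets $C_i(G)$, then deleting $i$'s models outside $N$ yields a game $G'$ with $C_i(G')=C_i(G)\cap N$.
\end{axiom}

\begin{axiom}[Exact fit]\label{ax:EF}
If $G$ is idle with action profile $a$, $\Theta_i=\{\theta,\phi\}$, and $Q_{i\phi a_i}=P_{ia}\ne Q_{i\theta a_i}$, then $\theta\notin C_i(G)$.
\end{axiom}

\begin{theorem}\label{thm:main}
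For every $n\ge1$ and on each of the six domains, a rule is total, closed, and satisfies Axioms~\ref{ax:RR}--\ref{ax:EF} if and only if it is $\BN$.
\end{theorem}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

I keep Whitmeyer's plan of three lemmas: one for fitting, one for choice, and one to show that no equilibrium can be left out. Complete proofs are in Appendix~\ref{app:lemmas}. In each, Axiom~\ref{ax:RR} reduces the argument to pure assessments.

\begin{lemma}\label{lem:fitting}
If $F$ is total, closed, and satisfies Axioms~\ref{ax:RR}, \ref{ax:IF}, \ref{ax:HS}, \ref{ax:SM}, and~\ref{ax:EF}, then every selected assessment meets the fitting condition.
\end{lemma}

\paragraph{Proof sketch.} Halving and closedness send payoffs to zero. Axiom~\ref{ax:IF} then turns every unused action into a copy of the used one, and Axiom~\ref{ax:RR} merges the copies. What remains is an idle game. Proposition~\ref{prop:fit} applies to each player in it, with the other players' outcomes serving as $\Omega$.

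\begin{lemma}\label{lem:choice}
If $F$ satisfies Axioms~\ref{ax:RR}--\ref{ax:SP}, then every selected assessment meets the choice condition.
\end{lemma}

\paragraph{Proof sketch.} Whitmeyer's argument splits outcomes finely, permutes their payoffs, and averages, until each action pays nearly its expected payoff for sure. That leaves untouched the outcomes which the player's belief deems impossible. A second round of averaging dilutes their payoffs among many new impossible outcomes.

\begin{lemma}\label{lem:all}
Let $F$ be total and closed and satisfy Axioms~\ref{ax:RR} and~\ref{ax:IF}(a). If $F$ selects only Berk-Nash assessments, then it selects all of them.
\end{lemma}

\paragraph{Proof sketch.} By approximation, we may assume that forecasts have full support, beliefs have finite support, and best responses are strict. We want to make the given equilibrium the only one. With one player, Whitmeyer does so by turning the problem into a zero-sum game between actions and models. With several, a rival's deviation changes the data that a player sees at her own equilibrium action, and Axiom~\ref{ax:IF}(a) gives us no way to undo this. Instead, we attach very informative reports to her unused actions. These ensure that, in any equilibrium, her probability of deviating is at most a small fraction of the sum of all players' probabilities of deviating. Summing over players shows that nobody deviates. A small perturbation then fixes the beliefs.

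\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three lemmas show that a rule with the stated properties is $\BN$. It remains to check that $\BN$ has them.

Every game with finitely many players, compact metrizable strategy sets, and continuous payoffs has a mixed Nash equilibrium \citep{glicksberg}. When forecasts have full support, this applies to the $2n$-player game in which one agent of player $i$ picks $a_i$ and receives $m_i(a_i,\theta_i)$, while another picks $\theta_i$ and receives $\ell_i(a,\theta_i)$. Its equilibria satisfy \eqref{eq:BN}, so $\BN$ is total.

For fixed $\sigma$ and $P$, the quantity $\e^{\ell_i(\sigma,\theta)}$ is a product of fixed positive powers of forecast probabilities. It is therefore a uniformly continuous function of the forecasts, zeros included. The conditions in \eqref{eq:BN} are equivalent to
\[m_i(\sigma_i,\nu_i)=\max_bm_i(b,\nu_i)\qquad\text{and}\qquad\int\e^{\ell_i(\sigma,\theta)}\,d\nu_i(\theta)=\max_\theta\e^{\ell_i(\sigma,\theta)}.\]
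Both equalities pass to the limit, so $\BN$ is closed.

In Axiom~\ref{ax:RR}, a mixture over lotteries earns the same expected payoff as the mixed action it induces, and the best available payoff does not change. Player $i$'s expected log likelihood changes by $\sum_b\widehat\sigma_i(b)\sum_c\lambda_b(c)\log\lambda_b(c)$, which is finite and free of $\theta$. In Axiom~\ref{ax:IF}(a), expected payoffs do not change, and $\ell_i(\sigma,\theta)$ changes by the true expectation of $\log R$, again finite and free of $\theta$. In both cases the other players' expected payoffs and log likelihoods are unaffected. Axiom~\ref{ax:IF}(b) holds because the conditions for $(a,\nu)$ involve the truth only through $P_a$.

Axioms~\ref{ax:PS}--\ref{ax:HS} hold because payoffs enter \eqref{eq:BN} only through the homogeneous linear inequalities $\overline Q_{ia_i}\cdot u_{ia_i}\ge\overline Q_{ib}\cdot u_{ib}$. In an idle game, $C_i(G)=\argmax_\theta\ell_i(a,\theta)$. This gives Axiom~\ref{ax:SM} and, by Gibbs' inequality, Axiom~\ref{ax:EF}.
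\end{proof}

The literal translation of Whitmeyer's feedback axiom to games is the following, which I call \emph{strong feedback}. A refinement for player $i$ does not affect the selection of $(\sigma,\nu)$ provided that, for each $b\in\supp\sigma_i$ and each $w$ of positive true probability under $(b,\sigma_{-i})$, there is a number $R_b(w)>0$ with $\widehat Q_{i\theta b}(w)=Q_{i\theta b}(\rho_b(w))R_b(w)$ for all $\theta$.

\begin{corollary}\label{cor:verbatim}
In the standard and unrestricted regimes, strong feedback implies Axiom~\ref{ax:IF} and can replace it in Theorem~\ref{thm:main}. If $n=1$, Axiom~\ref{ax:IF}(b) can be omitted in every regime.
\end{corollary}

\begin{proof}
The check of Axiom~\ref{ax:IF}(a) above also shows that $\BN$ satisfies strong feedback, and strong feedback plainly implies part (a). For part (b), take zero-payoff games $G$ and $G'$ that differ only in their truths $P$ and $P'$, with $P_a=P'_a$.

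Replace each outcome set $Z$ by the disjoint union of $Z$ and $Z\times Z$. A model that forecast $Q$ now gives $Q(z)/2$ to $z$ and $Q(z)Q(z')/2$ to $(z,z')$. At the profile $a$, outcomes fall in the copies of $Z$ and have law $P_a$. At a profile $c\ne a$, they fall in the copies of $Z\times Z$ and have law $P_c\otimes P'_c$. Reading each pair by its first coordinate gives $G$, and reading it by its second gives $G'$. Under either reading, all models give conditional probability $1/2$ to every observation that occurs at $a$. Strong feedback, applied to one player at a time, yields (b).

If $n=1$, leave $a$ alone, and at each $c\ne a$ use the outcome set $Z\times Z$ with forecasts $Q\otimes Q$ and truth $P_c\otimes P'_c$. Two applications of (a) yield (b).
\end{proof}

With $n=1$, finite sets of models, and the standard regime, Corollary~\ref{cor:verbatim} shows that any rule meeting the hypotheses of \citet[Theorem~3.1]{whitmeyer} meets those of Theorem~\ref{thm:main}.

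In a game of \citet[\S2]{ep}, nature draws a state and private signals, and each signal $s_i$ has probability $p_i(s_i)>0$. Player $i$ then takes an action $x_i$ and observes a consequence $y_i$, which depends on the state and everyone's actions. Her payoff depends on $(x_i,y_i)$. All these sets are finite. Her models $Q_{i\theta}(y_i\mid s_i,x_i)$ are continuous on a compact subset of a Euclidean space. The \emph{strategic form} of such a game has as actions the plans $b$ that map signals to actions. Outcomes are pairs $(s_i,y_i)$, with the induced payoffs and true joint distribution, and model $\theta$ forecasts $p_i(s_i)Q_{i\theta}(y_i\mid s_i,b(s_i))$.

\begin{corollary}\label{cor:signals}
Let $F$ be total, closed, and satisfy Axioms~\ref{ax:RR}--\ref{ax:EF} on the unrestricted domain with compact sets of models. The Berk-Nash equilibria of any $n$-player game in the sense of \citet[Definition~1]{ep} are exactly the behavior strategy profiles induced by the assessments that $F$ selects in its strategic form.
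\end{corollary}

\begin{proof}
Their definition asks for beliefs under which behavior is optimal after each signal and which are supported on minimizers of the weighted Kullback-Leibler divergence. Every behavior strategy is induced by a mixture of plans. Since all signals have positive probability, a mixture of plans is optimal exactly when the induced behavior is optimal after each signal. The weighted divergence equals $-\ell_i(\sigma,\theta)$ plus a finite term free of $\theta$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Tightness of the hypotheses}

Having weakened the feedback axiom and the regularity conditions, I show that two natural further weakenings of the former fail, and that the weakening of the latter was forced.

\begin{proposition}\label{prop:tight}
In the standard regime with finite sets of models, Theorem~\ref{thm:main} fails
\begin{enumerate}[nosep]
\item for every $n\ge2$, if Axiom~\ref{ax:IF}(b) is dropped;
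\item for every $n\geq 1$, if Axiom~\ref{ax:IF}(a) is confined to refinements that are neutral at all actions;
\item for $n=1$, if any of the eight axioms, totality, or closedness is dropped.
\end{enumerate}
In the unrestricted regime, no rule meets the hypotheses if totality is demanded in all games, or if closedness is demanded along sequences in which $\sigma$ varies.
\end{proposition}

\begin{proof}
In the examples, players who are not mentioned have one action, one outcome, and one model.
\begin{enumerate}[wide=0pt]
\item \textbf{Unplayed profiles.} Keep the choice condition, and require of each $i$ only that $\supp\nu_i\subseteq\argmax_\theta\ell_i((\sigma_i,\sigma'_{-i}),\theta)$ for some $\sigma'_{-i}$. This rule contains $\BN$, agrees with it on idle games, and is closed because the set of mixed profiles is compact. Axioms~\ref{ax:RR}, \ref{ax:IF}(a), and \ref{ax:PS}--\ref{ax:HS} are checked as for $\BN$, since in the standard regime $R$ is positive everywhere. Now let payoffs be zero. Give player 1 one action and two distinct forecasts, and give player 2 two actions, each of which makes a different forecast correct. The rule lets player 1 believe the wrong one.

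\item \textbf{Reports at unused actions.} Let $s_i(b)\coloneqq\sum_{\theta,\phi}\|Q_{i\theta b}-Q_{i\phi b}\|_1$. Keep the choice condition and replace the fitting condition by
\[\max_\theta\ell_i(\sigma,\theta)-\ell_i(\sigma,\nu_i)\le\max_bs_i(b)-\sum_b\sigma_i(b)s_i(b).\]
This rule contains $\BN$, agrees with it on idle games, and is closed. The value of $s_i$ at a lottery is the corresponding average of its values, and a refinement neutral at all actions leaves $s_i$ unchanged. Hence Axiom~\ref{ax:RR} and the weakened Axiom~\ref{ax:IF}(a) hold. Axioms~\ref{ax:IF}(b) and \ref{ax:PS}--\ref{ax:HS} hold as for $\BN$. Now take zero payoffs, two actions $a,b$, and uniform truths on two outcomes. Let two models forecast $(\frac12,\frac12)$ and $(\frac12+t,\frac12-t)$ at $a$, and $(\frac14,\frac34)$ and $(\frac34,\frac14)$ at $b$. For small $t>0$, the rule selects $a$ together with certainty in the second model.

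\item \textbf{The other requirements.} For each of his ten requirements, \citet[\S5]{whitmeyer} gives a rule other than $\BN$ that meets the other nine. Each of his requirements implies its counterpart here.

\item \textbf{Regularity.} Give one player actions $a,b$, each with two outcomes and a uniform truth. Model 1 forecasts $(0,1)$ at $a$ and $(\frac12,\frac12)$ at $b$. Model 2 forecasts $(\frac12,\frac12)$ at $a$ and $(\frac13,\frac23)$ at $b$. The only best fit is model 2 if $a$ has positive probability, and model 1 otherwise. With zero payoffs, it follows that $\BN$ is not closed as $\sigma(a)\downarrow0$. With payoffs $(0,1)$ at $a$ and $(\frac34,\frac34)$ at $b$, model 1 recommends $a$ and model 2 recommends $b$, so $\BN$ is empty.\footnote{\citet{ep} already point out that equilibrium can fail to exist without a condition on supports.} By Theorem~\ref{thm:main}, $\BN$ was the only candidate.\qedhere
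\end{enumerate}
\end{proof}

\section{Discussion}

The closest work is \citet{whitmeyer}, from which the axioms are adapted. I also borrow several of his devices: the compound action, the passage to zero payoffs, the rotations in Lemma~\ref{lem:choice}, the use of mispredicted coins to adjust likelihoods, and the perturbed copies that fix beliefs in Lemma~\ref{lem:all}. The new ingredients are the proof of Proposition~\ref{prop:fit}, the bound on the players' joint deviations, and the treatment of zeros and of infinite sets of models.

\citet{bb} characterize Nash equilibrium for a fixed set of players, and \citet{brandl} does so for correlated equilibrium. Averaging over permutations, and using totality in games with a unique equilibrium, both appear in the first of these papers. Axiom~\ref{ax:RR} is a form of the invariance of \citet{km}. Another route from one player to many is to compare a game with the smaller games obtained by fixing some players' strategies \citep{pt,nprv}. Theorem~\ref{thm:main} needs no axiom of that kind.

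Sufficiency is known to lead to the logarithm when a numerical criterion is given in advance. \citet[Theorem~4]{jiao} show that, with at least three outcomes, a Bregman divergence invariant under sufficient transformations is a multiple of the Kullback-Leibler divergence; see also \citet{harremoes}. Proposition~\ref{prop:fit} assumes no numerical representation and no linearity in the truth. Lemmas~\ref{lem:ratio} and~\ref{lem:null} play the part of the likelihood principle, which \citet{birnbaum} derives, in a different setting, from sufficiency and conditionality. Comparing objects after combining them with an auxiliary one is familiar from \citet{fritz} and \citet{mpst}.

Actions and outcomes remain finite, as in the formal results of \citet{ep}, so their Gaussian examples are not covered. Private signals enter only through the strategic form. I do not study rules that distinguish between games with the same strategic form.

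\appendix

\section{Proof of Proposition~\ref{prop:fit}}\label{app:fit}

Fix a regime and a rule $C$ with properties (i)--(iii). Given a truth and two models with different names, say that one \emph{weakly beats} the other if it is selected from the menu consisting of the two. It \emph{beats} the other if it is the only one selected.

\begin{lemma}\label{lem:transitive}
Take three models with distinct names. If $\theta$ weakly beats $\phi$ and $\phi$ weakly beats $\psi$, and at least one of these wins is strict, then $\theta$ beats $\psi$.
\end{lemma}

\begin{proof}
Let $T\neq\emptyset$ be the selection from the menu of all three. By (i), $\psi\in T$ implies $\phi\in T$, and $\phi\in T$ implies $\theta\in T$. So $\theta\in T$. If $\psi\in T$, then $T$ contains all three, and (i) says that neither win is strict. Hence $\psi\notin T$, and (i) gives the conclusion.
\end{proof}

A \emph{comparison} is a triple $(P,Q,Q')$ of a truth and two forecasts, allowed by the regime, such that $Q$ and $Q'$ are positive on $\supp\bar P$. It is \emph{favorable} if there is a finite set $E\subset\mathbb N$ such that, for all distinct names $\theta,\phi\in\mathbb N\setminus E$, model $\phi$ with forecast $Q'$ beats model $\theta$ with forecast $Q$. The exceptional set allows for rules that treat some names specially. It is removed at the end of the proof.

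\begin{lemma}\label{lem:favorable}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A comparison and a neutral refinement of it are both favorable or both not.
\item A comparison $(P,Q,\bar P)$ with $Q\ne\bar P$ is favorable.
\item If $(P,Q_1,Q_2)$ and $(P,Q_2,Q_3)$ are favorable, so is $(P,Q_1,Q_3)$.
\item Let $\iota$ be an involution of $Z$ that preserves $P$. Then $(P,Q,Q')$ is favorable if and only if $(P,Q,Q'\circ\iota)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (iii) and (ii). For (c), take the union of the two exceptional sets, give $Q_2$ a third name outside it, and use Lemma~\ref{lem:transitive}.

For (d), one direction suffices. For distinct $\theta,\phi\in\mathbb N$, draw an arrow from $\phi$ to $\theta$ if $\phi$ with forecast $Q'\circ\iota$ weakly beats $\theta$ with forecast $Q'$. If this arrow is absent, $\theta$ is selected from that menu. Renaming outcomes by $\iota$ keeps the truth and exchanges the forecasts, so by (iii) there is an arrow from $\theta$ to $\phi$. Thus any $k$ names carry at least $k(k-1)/2$ arrows, and one of them sends at least $(k-1)/2$.

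Let $E$ be an exceptional set for $(P,Q,Q')$. By the count just made, only finitely many names send at most $|E|+1$ arrows. Add them to $E$ to form $E'$. Given distinct $\psi,\phi\notin E'$, choose an arrow from $\phi$ to some $\theta\notin E\cup\{\psi\}$. Then $\phi$ with $Q'\circ\iota$ weakly beats $\theta$ with $Q'$, which beats $\psi$ with $Q$. Apply Lemma~\ref{lem:transitive}.
\end{proof}

For truths $P$ on $Z$ and $P'$ on $Z'$, let $P\otimes P'$ be the truth on $Z\times Z'$ that draws the two outcomes from $P$ and $P'$ independently conditional on $\omega\in\Omega$. For forecasts, $\otimes$ is the ordinary product. Multiply comparisons entry by entry. Call comparisons $g$ and $h$ \emph{equivalent} if, for every comparison $k$,
\[g\otimes k\text{ is favorable}\quad\Longleftrightarrow\quad h\otimes k\text{ is favorable}.\]
Write $[g]$ for the class of $g$. The product is associative and commutative up to renaming outcomes. Hence $[g]+[h]\coloneqq[g\otimes h]$ is well defined, associative, and commutative, and the comparison with a single outcome is a zero. Taking that comparison for $k$ shows that being favorable is a property of the class.

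\begin{lemma}\label{lem:group}
Neutral refinement preserves classes, and sums of favorable classes are favorable. Moreover, $[P,Q,Q]=0$ and
\begin{equation}\label{eq:chain}
[P,Q_1,Q_2]+[P,Q_2,Q_3]=[P,Q_1,Q_3].
\end{equation}
In particular, the classes form an abelian group, with $-[P,Q,Q']=[P,Q',Q]$.
\end{lemma}

\begin{proof}
If $\widehat g$ is a neutral refinement of $g$, then $\widehat g\otimes k$ is one of $g\otimes k$, so $[\widehat g]=[g]$. The comparison $(P,Q,Q)$ is a neutral refinement of the one with a single outcome.

Suppose that $(P,Q,Q')$ and $(P',q,q')$ are favorable. Under $P\otimes P'$, the step from $Q\otimes q$ to $Q'\otimes q$ neutrally refines the first, and the step from $Q'\otimes q$ to $Q'\otimes q'$ neutrally refines the second. By Lemma~\ref{lem:favorable}(a) and (c), the product is favorable.

For \eqref{eq:chain}, take any $k=(P',q,q')$. Exchanging the first two outcomes preserves $P\otimes P\otimes P'$. By Lemma~\ref{lem:favorable}(d), the comparisons
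\begin{gather*}
(P\otimes P\otimes P',\ Q_1\otimes Q_2\otimes q,\ Q_2\otimes Q_3\otimes q'),\\
(P\otimes P\otimes P',\ Q_1\otimes Q_2\otimes q,\ Q_3\otimes Q_2\otimes q')
\end{gather*}
are both favorable or both not. The first is $(P,Q_1,Q_2)\otimes(P,Q_2,Q_3)\otimes k$. The second is a neutral refinement of $(P,Q_1,Q_3)\otimes k$.
\end{proof}

I will often recognize a neutral refinement as follows. Let $(\widehat P,Q_1,Q_2)$ be a comparison on $W$ and let $\rho\colon W\to Z$. Suppose that $Q_2=Q_1\cdot(r\circ\rho)$ for some $r\colon Z\to[0,\infty)$, and that the image $Q$ of $Q_1$ has full support. Taking $R=Q_1/(Q\circ\rho)$ in \eqref{eq:neutral} gives
\begin{equation}\label{eq:merge}
[\widehat P,Q_1,Q_2]=[P,Q,Qr],
\end{equation}
where $P$ is the image of $\widehat P$ and $Qr$ is the pointwise product.

\begin{lemma}\label{lem:ratio}
Let $r\colon Z\to[0,\infty)$. The class $[P,Q,Qr]$ is the same for all full-support $Q$ such that $(P,Q,Qr)$ is a comparison.
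\end{lemma}

\begin{proof}
If there is such a $Q$, then these forecasts form the convex set of full-support distributions with $\sum_zQ(z)r(z)=1$. So it is enough to show that the class is locally constant. If $r$ is constant, then $r=1$ and the class is zero. Otherwise choose $v\in\mathbb R^Z$ with $\sum_zv(z)=1$ and $\sum_zv(z)r(z)=0$.

Let $Q$ and $Q+d$ lie in the set, so that $\sum_zd(z)=\sum_zd(z)r(z)=0$. On $Z\times Z$, put
\begin{gather*}
Q_1(z,z')\coloneqq Q(z)Q(z')+d(z)v(z')-v(z)d(z'),\\
Q_2(z,z')\coloneqq Q_1(z,z')r(z),\qquad Q_3(z,z')\coloneqq Q_1(z,z')r(z)r(z').
\end{gather*}
For small $d$, $Q_1$ is strictly positive. The first marginal of $Q_1$ is $Q+d$, and the second marginal of $Q_2$ is $Q$. It follows that all three are distributions. Applying \eqref{eq:merge} to the two coordinate maps gives
\[[P\otimes P,Q_1,Q_2]=[P,Q+d,(Q+d)r]\quad\text{and}\quad[P\otimes P,Q_2,Q_3]=[P,Q,Qr].\]
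The ratio $r(z)r(z')$ depends only on the unordered pair $\{z,z'\}$. Since $Q_1-Q\otimes Q$ is antisymmetric, this pair has the same law under $Q_1$ as under $Q\otimes Q$. Two more applications of \eqref{eq:merge} give
\[[P\otimes P,Q_1,Q_3]=[P\otimes P,Q\otimes Q,Qr\otimes Qr]=2[P,Q,Qr].\]
Substitute into \eqref{eq:chain} and cancel $[P,Q,Qr]$.
\end{proof}

\begin{lemma}\label{lem:null}
The class $[P,Q,Q']$ depends only on the restrictions of $P$ and $Q'/Q$ to the outcomes in $S\coloneqq\supp\bar P$.
\end{lemma}

\begin{proof}
In the interior regime this is Lemma~\ref{lem:ratio}, so consider either of the others.

We first show that $[P,Q,Q']=0$ if $Q=Q'$ on $S$. Let $N\coloneqq Z\setminus S$. If $Q(N)=0$, then $Q=Q'$. Otherwise some full-support forecast agrees with both on $S$, so by \eqref{eq:chain} we may assume that $Q$ has full support. Put $r\coloneqq Q'/Q$. Replace $N$ by two copies $N_1$ and $N_2$, both of true probability zero, and define three distributions by
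\[\begin{array}{c|ccc}&S&N_1&N_2\\\hline Q_1&Q&Q/2&Q/2\\Q_2&Q&Q'/2&Q/2\\Q_3&Q&Q'/2&Q'/2\end{array}\]
Fix $s_0\in S$. Let $\rho$ fix $S$ and identify both copies with $N$. For $j=1,2$, let $\rho_j$ fix $S$, identify $N_j$ with $N$, and send the other copy to $s_0$. Because $r=1$ on $S$,
\[Q_2=Q_1\cdot(r\circ\rho_1),\qquad Q_3=Q_2\cdot(r\circ\rho_2),\qquad Q_3=Q_1\cdot(r\circ\rho).\]
In each identity, the map carries the truth to $P$ and the forecast on the right to one with full support. By \eqref{eq:merge} and Lemma~\ref{lem:ratio}, all three terms of \eqref{eq:chain} equal $[P,Q,Q']$. This class is therefore zero.

Now take any comparison and any $c$ with $0<c<\min_SQ$. Give each $s\in S$ a twin that never occurs, and let both models assign conditional probability $c/Q(s)$ to $s$ and the rest to its twin. After this neutral refinement, the forecasts on $S$ are $c$ and $cQ'/Q$, and both leave positive mass outside $S$. By the first step and \eqref{eq:chain}, we may spread each forecast's remaining mass evenly over the outcomes outside $S$. By \eqref{eq:merge}, we may then merge those outcomes into one. The result is determined by $c$ and the two restrictions. Any two comparisons admit a common $c$, which proves the lemma.
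\end{proof}

If $Y\colon Z\to\mathbb R$ takes both signs, some full-support $Q$ has $\sum_zQ(z)\e^{Y(z)}=1$. By Lemma~\ref{lem:ratio}, we may define $\langle P,Y\rangle\coloneqq[P,Q,Q\e^Y]$. The definitions give
\begin{equation}\label{eq:sum}
\langle P,-Y\rangle=-\langle P,Y\rangle\quad\text{and}\quad\langle P\otimes P',Y(z)+Y'(z')\rangle=\langle P,Y\rangle+\langle P',Y'\rangle.
\end{equation}

\begin{lemma}\label{lem:multiple}
If $Y$ takes both signs, then $\langle P,mY\rangle=m\langle P,Y\rangle$ for all integers $m\ge1$.
\end{lemma}

\begin{proof}
Consider the points $(\e^{mY(z)+Y(z')},\e^{(m+1)Y(z)})$ in the plane, for $(z,z')\in Z\times Z$. Let $Y(z_+)>0>Y(z_-)$. The pairs $(z_+,z_+)$ and $(z_-,z_-)$ give points of the diagonal on opposite sides of $(1,1)$. The pairs $(z_+,z_-)$ and $(z_-,z_+)$ give points strictly above and strictly below the diagonal. So $(1,1)$ is interior to the convex hull, and it is the mean of the points under some full-support distribution $Q_1$ on $Z\times Z$.

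Hence $Q_2\coloneqq Q_1\e^{mY(z)+Y(z')}$ and $Q_3\coloneqq Q_1\e^{(m+1)Y(z)}$ are distributions, with $Q_3/Q_2=\e^{Y(z)-Y(z')}$. By \eqref{eq:sum} and \eqref{eq:merge},
\begin{gather*}
[P\otimes P,Q_1,Q_2]=\langle P,mY\rangle+\langle P,Y\rangle,\qquad[P\otimes P,Q_2,Q_3]=0,\\
[P\otimes P,Q_1,Q_3]=\langle P,(m+1)Y\rangle.
\end{gather*}
Use \eqref{eq:chain} and induction.
\end{proof}

From now on, $p$ denotes both the forecast $(\frac12,\frac12)$ on $\{0,1\}$ and the truth under which this coin is fair and independent of $\omega$.

\begin{lemma}\label{lem:positive}
A comparison $(P,Q,Q')$ with $L(P,Q')>L(P,Q)$ is favorable.
\end{lemma}

\begin{proof}
Let $S\coloneqq\supp\bar P$ and let $X\coloneqq\log(Q'/Q)$ on $S$. The function $t\mapsto\sum_{s\in S}\bar P(s)\e^{-tX(s)}$ has value one and negative derivative at zero. So there is an integer $m\ge1$ with
\[c\coloneqq\sum_{s\in S}\bar P(s)\e^{-X(s)/m}<1.\]
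For a full-support forecast $q$ on $\{0,1\}$, put $U\coloneqq\log(p/q)$. The quantity $\frac12\sum_y\e^{U(y)/m}$ equals one at $q=p$ and tends to infinity as $q(0)\to0$. Choose $q$ so that it equals $1/c$. Then $q\ne p$.

Let $P^*$ be $P\otimes p$ viewed as a truth on $S\times\{0,1\}$, and put $Y(s,y)\coloneqq(X(s)-U(y))/m$. By construction, $\bar P^*\e^{-Y}$ sums to one. Since $Y$ is not constant, it takes both signs. Thus
\[\langle P^*,Y\rangle=[P^*,\bar P^*\e^{-Y},\bar P^*],\]
which is favorable by Lemma~\ref{lem:favorable}(b). So is $[p,q,p]$. The comparison $(P\otimes p,Q\otimes p,Q'\otimes q)$ has log ratio $mY$ on $S\times\{0,1\}$, and its class is $[P,Q,Q']-[p,q,p]$. Lemmas~\ref{lem:null} and~\ref{lem:multiple} therefore give
\[[P,Q,Q']=m\langle P^*,Y\rangle+[p,q,p].\]
This is a sum of favorable classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fit}]
Let models $\theta$ and $\phi$, with arbitrary distinct names, have forecasts $Q$ and $Q'$ with $L(P,Q)<L(P,Q')$. By (i), it is enough to show that $\phi$ beats $\theta$.

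Suppose first that $L(P,Q)$ is finite. Choose a full-support $q\ne p$ so close to $p$ that $2(L(p,p)-L(p,q))<L(P,Q')-L(P,Q)$. Under the truth $P\otimes p\otimes p$, consider the models
\[\theta\colon Q\otimes q\otimes p,\qquad\psi\colon Q\otimes p\otimes p,\qquad\chi\colon Q'\otimes q\otimes q,\qquad\phi\colon Q'\otimes q\otimes p.\]
By (ii) and (iii), $\psi$ beats $\theta$ and $\phi$ beats $\chi$, whatever the names. By Lemma~\ref{lem:positive}, we can pick distinct names $\psi,\chi\notin\{\theta,\phi\}$ so that $\chi$ beats $\psi$. Lemma~\ref{lem:transitive}, used twice, shows that $\phi$ beats $\theta$. These two models agree about the coins, which (iii) allows us to remove.

Now suppose that $L(P,Q)=-\infty$, so the regime is unrestricted. The set $D\coloneqq\{z\colon Q(z)=0\}$ has true probability $t>0$. After appending a coin that the truth and both models regard as fair, we may assume that $|D|\ge2$. For a distribution $q$ with support $D$, give a new model $\psi$ the forecast $tq+(1-t)Q$. The menu $\{\theta,\psi\}$ is a neutral refinement of the menu that records only whether $D$ occurs, with $R=q$ on $D$ and $R=Q$ off $D$. In that menu $\psi$ is correct and $\theta$ is not, so $\psi$ beats $\theta$.

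The expected log likelihood of $\psi$ is finite. It falls below $L(P,Q')$ if $q$ is small enough at one point of $D\cap\supp\bar P$. Then $\phi$ beats $\psi$ by the first case, and Lemma~\ref{lem:transitive} finishes the proof.
\end{proof}

\section{Proofs of the three lemmas}\label{app:lemmas}

Given $(\sigma,\nu)$, use the construction in Axiom~\ref{ax:RR} to give each player $i$, in turn, an extra action $a_i$ attached to the lottery $\sigma_i$. Then $(\sigma,\nu)$ is selected exactly when $(a,\nu)$ is. By the calculation in the proof of Theorem~\ref{thm:main}, each condition in \eqref{eq:BN} holds for the one exactly when it holds for the other. So only pure assessments need be considered.

\subsection{Proof of Lemma~\ref{lem:fitting}}

\begin{proof}
First, $F$ is nonempty on every idle game. Mix each forecast with the uniform distribution, giving the latter weight $1/k$. Totality provides a selected profile of beliefs for each $k$. A subsequence converges weakly, and closedness puts its limit in the selection for the original game.

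Let $(a,\nu)\in F(G)$. By Axiom~\ref{ax:HS} and closedness, we may set all payoffs to zero. For a player $i$ and an action $b\ne a_i$, append to the outcome at $b$ an observation $y\in Z_{ia_i}$. Under the truth, $y$ is uniform and independent of all outcomes. Under model $\theta$, it is independent of $i$'s outcome and has law $Q_{i\theta a_i}$. The resulting game refines the previous one. Since payoffs are zero, it also refines the game in which $i$ sees only $y$ at $b$. Because $b$ is unused, Axiom~\ref{ax:IF}(a) carries the selection of $(a,\nu)$ to this last game.

Repeat this for all $i$ and all $b\ne a_i$. Each player's actions now have identical outcome sets and forecasts. By Axiom~\ref{ax:IF}(b), we may set the true distribution at every profile equal to $P_a$. Up to renaming outcomes, this game is obtained from an idle game $G^0$ by copying each player's action. In $G^0$ the truth is $P_a$ and the forecasts are $Q_{i\theta a_i}$. By Axioms~\ref{ax:IF}(a) and~\ref{ax:RR}, $\supp\nu_i\subseteq C_i(G^0)$ for every $i$.

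Fix $i$. Let $\Omega\coloneqq\prod_{j\ne i}Z_{ja_j}$ and let $\pi$ be the marginal of $P_a$ on $\Omega$. Hold fixed the names of the actions and the other players' outcomes and models, and let player $i$'s outcome set, truth, and menu vary. Then $C_i$ is a model-selection rule in the sense of Section~\ref{sec:fit}. Axioms~\ref{ax:SM}, \ref{ax:EF}, and~\ref{ax:IF}(a) give it properties (i), (ii), and (iii). By Proposition~\ref{prop:fit}, $C_i(G^0)\subseteq\argmax_\theta\ell_i(a,\theta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:choice}}

\begin{proof}
Suppose that $(a,\nu)$ is selected but $m_i(b,\nu_i)>m_i(a_i,\nu_i)+4\eta$ for some $i$, $b$, and $\eta>0$. Fix $c\in A_i$. We change the game at $c$, keeping $(a,\nu)$ selected, until every payoff there is within $2\eta$ of the original value $m_i(c,\nu_i)$. Doing so for $c=a_i$ and then for $c=b$ contradicts Axiom~\ref{ax:SP}.

Write $q\coloneqq\overline Q_{ic}$, and let $N$ be a power of two with $\sum_z|u_{ic}(z)|\le N\eta$. Divide a circle of length one into half-open arcs $I_z$ of length $q(z)$, one for each $z\in\supp q$. Cut the circle at every rotation of an endpoint by a multiple of $1/N$. Rotation by $1/N$ permutes the resulting arcs. Split each $z\in\supp q$ into the arcs $J\subseteq I_z$, giving $J$ conditional probability $|J|/q(z)$ under every model and under the truth, whatever the others do or see. Leave the remaining outcomes alone. This refinement is neutral, and the belief $\nu_i$ gives $J$ probability $|J|$.

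By Axiom~\ref{ax:PS}, selection survives rotating the payoffs of the arcs by $j/N$, for each $j=0,\ldots,N-1$. As $N$ is a power of two, repeated use of Axiom~\ref{ax:PC} shows that it survives averaging these $N$ payoff functions. The number of rotations of a given arc that lie in $I_z$ differs from $Nq(z)$ by at most one. So the averaged payoff of every arc is within $\eta$ of $m_i(c,\nu_i)$.

If $q$ has full support, we are done. Otherwise the regime is unrestricted. Pick an arc $J$ and split off from it new observations that have probability zero under the truth and all models. This is a neutral refinement, and the new observations inherit the payoff of $J$. Add enough of them that the total number of outcomes to which the belief gives probability zero is a large power of two. Axioms~\ref{ax:PS} and~\ref{ax:PC}, applied to the cyclic shifts of these outcomes, replace each of their payoffs by the average. If the power of two is large enough, this average is within $\eta$ of the payoff of $J$.
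\end{proof}

\subsection{Proof of Lemma~\ref{lem:all}}

Let $F$ satisfy the hypotheses of the lemma. The first claim lets us adjust payoffs and likelihoods without creating impossible outcomes. Norms are supremum norms.

\begin{claim}\label{clm:coins}
Let $b\in A_i$ and let $f,h\colon\Theta_i\to\mathbb R$ be continuous. One can append to $i$'s outcome at $b$ two coins, fair and independent under the truth and given full support by every model, and adjust the payoffs at $b$, so that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item The function $m_i(b,\cdot)$ rises by $f$, and $\ell_i((b,a_{-i}),\cdot)$ rises by $h$ plus a constant, for every $a_{-i}$.
\item If $f=0$, the new game refines the old one. If also $h=0$, the refinement is neutral.
\item As $\|f\|,\|h\|\to0$, the new game converges to the one for $f=h=0$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\kappa\coloneqq\|f\|+\|f\|^{1/2}$. Let $t_1\coloneqq f/\kappa$, with $t_1\coloneqq0$ if $f=0$, and let
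\[g\coloneqq h-\tfrac12\log(1-t_1^2),\qquad t_2\coloneqq\bigl(1-\e^{2(g-\max g)}\bigr)^{1/2}.\]
Both $t_1$ and $t_2$ are continuous with values in $(-1,1)$. The coins are $y_1,y_2\in\{-1,1\}$. Model $\theta$ regards them as independent of each other and of the old outcome, with means $t_1(\theta)$ and $t_2(\theta)$. Add $\kappa y_1$ to the payoff. Expected payoff rises by $\kappa t_1=f$, and expected log likelihood rises by
\[\tfrac12\log(1-t_1^2)+\tfrac12\log(1-t_2^2)-2\log2=h-\max g-2\log2.\]
If $f=0$, then $\kappa=0$. If also $h=0$, then $t_1=t_2=0$. Finally, $\kappa$, $\|t_1\|$, and $\|t_2\|$ tend to zero with $\|f\|$ and $\|h\|$.
\end{proof}

I refer to this operation as \emph{tilting $b$ by $(f,h)$}. It has no effect on the other players' expected payoffs or log likelihoods.

\begin{claim}\label{clm:strict}
Let $(a,\nu)\in\BN(G)$. Suppose that all forecasts have full support, each $\nu_i$ has finite support, and each $a_i$ is the only maximizer of $m_i(\cdot,\nu_i)$. Then $(a,\nu)\in F(G)$.
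\end{claim}

\begin{proof}
Choose $\gamma>0$ with $m_i(b,\nu_i)\le m_i(a_i,\nu_i)-\gamma$ for all $i$ and all $b\ne a_i$. Choose $K>0$ so that every $\ell_i$ takes values in $[-K,0]$, and fix $M>2nK/\gamma$.

Let $S_i\coloneqq\supp\nu_i$ and fix a compatible metric on $\Theta_i$. For $j\in S_i$, put
\[r_{ij}(\theta)\coloneqq\frac1{\nu_i(j)}\cdot\frac{\prod_{k\in S_i\setminus\{j\}}\dist(\theta,k)}{\sum_{l\in S_i}\prod_{k\in S_i\setminus\{l\}}\dist(\theta,k)}+\dist(\theta,S_i).\]
The denominator never vanishes, so these functions are continuous. They satisfy
\begin{equation}\label{eq:r}
r_{ij}(k)=\frac{\mathbf 1\{j=k\}}{\nu_i(j)}\quad(k\in S_i)\qquad\text{and}\qquad\sum_{j\in S_i}\nu_i(j)r_{ij}(\theta)=1+\dist(\theta,S_i).
\end{equation}

For $\varepsilon\ge0$, build a game $G^\varepsilon$ in three steps, each performed for every player.
\begin{enumerate}[nosep]
\item For $b\ne a_i$, put $H_i(b,\theta)\coloneqq m_i(b,\theta)-m_i(a_i,\theta)$, and tilt $b$ by $(0,-MH_i(b,\cdot))$.
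\item Using the construction in Axiom~\ref{ax:RR}, replace $a_i$ by copies $a_{ij}$, one for each $j\in S_i$. Let $\tau_i$ play $a_{ij}$ with probability $\nu_i(j)$.
\item Put $H_i(a_{ij},\theta)\coloneqq\varepsilon r_{ij}(\theta)$, and tilt $a_{ij}$ by $(H_i(a_{ij},\cdot),-MH_i(a_{ij},\cdot))$.
\end{enumerate}
The first step refines only unused actions, and the third is a neutral refinement when $\varepsilon=0$. By Axioms~\ref{ax:RR} and~\ref{ax:IF}(a), $(a,\nu)\in F(G)$ if and only if $(\tau,\nu)\in F(G^0)$. Also, $G^\varepsilon\to G^0$ as $\varepsilon\downarrow0$, and all forecasts in $G^\varepsilon$ have full support. Since $F$ is total, closed, and contained in $\BN$, it is enough to prove that $\BN(G^\varepsilon)\subseteq\{(\tau,\nu)\}$ for $\varepsilon>0$.

Let $(\beta,\mu)\in\BN(G^\varepsilon)$, and let $\bar\beta$ be the mixed profile of $G$ obtained by merging the copies. Extend $H_i$ by taking expectations. In $G^\varepsilon$, player $i$'s expected payoff and expected log likelihood are
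\begin{equation}\label{eq:tilted}
m_i^\varepsilon(c,\theta)=m_i(a_i,\theta)+H_i(c,\theta),\qquad\ell_i^\varepsilon(\beta,\theta)=\ell_i(\bar\beta,\theta)-MH_i(\beta_i,\theta)+\text{const},
\end{equation}
where the constant does not depend on $\theta$. Let $x_i\coloneqq1-\bar\beta_i(a_i)$ be the probability that $i$ deviates, and let $x\coloneqq\sum_ix_i$.

The choice condition and \eqref{eq:r} give
\begin{equation}\label{eq:lower}
H_i(\beta_i,\mu_i)\ge H_i(\tau_i,\mu_i)=\varepsilon+\varepsilon\int\dist(\theta,S_i)\,d\mu_i(\theta)\ge\varepsilon.
\end{equation}
Since $H_i(a_{ij},\nu_i)=\varepsilon$ at each copy and $H_i(b,\nu_i)\le-\gamma$ at each other action,
\begin{equation}\label{eq:upper}
H_i(\beta_i,\nu_i)\le\varepsilon-\gamma x_i.
\end{equation}
The profile $\bar\beta$ plays $a$ with probability at least $1-x$, so $|\ell_i(\bar\beta,\theta)-\ell_i(a,\theta)|\le Kx$ for all $\theta$. The fitting conditions in $G^\varepsilon$ and $G$ give $\ell_i^\varepsilon(\beta,\mu_i)\ge\ell_i^\varepsilon(\beta,\nu_i)$ and $\ell_i(a,\mu_i)\le\ell_i(a,\nu_i)$. With \eqref{eq:tilted}, these facts yield
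\begin{equation}\label{eq:gap}
M\bigl(H_i(\beta_i,\mu_i)-H_i(\beta_i,\nu_i)\bigr)\le\ell_i(\bar\beta,\mu_i)-\ell_i(\bar\beta,\nu_i)\le2Kx.
\end{equation}
Combining \eqref{eq:lower}--\eqref{eq:gap}, we get $M\gamma x_i\le2Kx$. Summing over players gives $M\gamma x\le2nKx$. By the choice of $M$, $x=0$.

Now \eqref{eq:upper} and \eqref{eq:gap} give $H_i(\beta_i,\mu_i)\le\varepsilon$, so equality holds throughout \eqref{eq:lower}. Hence $\mu_i$ is supported on $S_i$. By the choice condition, for each $j\in S_i$,
\[\varepsilon\,\mu_i(j)/\nu_i(j)=H_i(a_{ij},\mu_i)\le H_i(\beta_i,\mu_i)=\varepsilon.\]
Thus $\mu_i=\nu_i$. It follows that all models in $S_i$ tie under $\ell_i^\varepsilon(\beta,\cdot)$. They also tie under $\ell_i(\bar\beta,\cdot)=\ell_i(a,\cdot)$. By \eqref{eq:tilted}, $H_i(\beta_i,j)=\varepsilon\beta_i(a_{ij})/\nu_i(j)$ is the same for all $j\in S_i$. Therefore $\beta_i=\tau_i$.
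\end{proof}

\begin{claim}\label{clm:smooth}
Let $(a,\nu)\in\BN(G)$ and fix a player $i$. There are continuous full-support forecasts $Q_i^k\to Q_i$ and continuous functions $h_i^k\to0$, both converging uniformly, such that
\[\supp\nu_i\subseteq\argmax_\theta\bigl(\ell_i^k(a,\theta)+h_i^k(\theta)\bigr),\]
where $\ell_i^k$ is computed from $Q_i^k$.
\end{claim}

\begin{proof}
Let $\ell^*\coloneqq\max_\theta\ell_i(a,\theta)$. Start by mixing each forecast with the uniform distribution, giving the latter weight $1/k$.

Suppose that $\ell^*$ is finite. Since $\e^{\ell_i^k(a,\cdot)}\to\e^{\ell_i(a,\cdot)}$ uniformly and $\ell_i(a,\cdot)=\ell^*$ on $\supp\nu_i$, both $\max_\theta\ell_i^k(a,\theta)$ and $c_k\coloneqq\min_{\theta\in\supp\nu_i}\ell_i^k(a,\theta)$ converge to $\ell^*$. Take $h_i^k\coloneqq\min\{0,c_k-\ell_i^k(a,\cdot)\}$. Then $\|h_i^k\|\to0$, and $\ell_i^k(a,\cdot)+h_i^k=\min\{\ell_i^k(a,\cdot),c_k\}$ is maximized on $\supp\nu_i$.

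Suppose instead that $\ell^*=-\infty$. We choose the forecasts at $a_i$ differently. Let $U$ be uniform on $Z_{ia_i}$, and let $\Lambda(q)\coloneqq\prod_{z\in\supp P_{ia}}q(z)^{P_{ia}(z)}$, which is continuous and concave. For each $\theta$, the function
\[t\longmapsto\Lambda\bigl((1-t)Q_{i\theta a_i}+tU\bigr)/\Lambda(U)\]
is concave on $[0,1]$, with value zero at $0$ and one at $1$. It therefore takes the value $1/(k+1)$ at exactly one point $t_k(\theta)$, and $0<t_k(\theta)\le1/(k+1)$. The function $t_k$ has a closed graph in the compact set $\Theta_i\times[0,1]$, so it is continuous. Use $t_k(\theta)$ as the weight on $U$. All models then have the same expected log likelihood at $a$, and we take $h_i^k=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
Let $(a,\nu)\in\BN(G)$. For each player, take $Q_i^k$ and $h_i^k$ from Claim~\ref{clm:smooth}, and write $m_i^k$ for expected payoffs under $Q_i^k$. Choose beliefs $\nu_i^k\to\nu_i$ supported on finite subsets of $\supp\nu_i$. The constants
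\[f_i^k\coloneqq\frac1k+\max_{b\in A_i}m_i^k(b,\nu_i^k)-m_i^k(a_i,\nu_i^k)\]
tend to zero, because $a_i$ is optimal under $\nu_i$. Form $G^k$ by giving each player the forecasts $Q_i^k$ and tilting $a_i$ by $(f_i^k,h_i^k)$. In this game $a_i$ is the only best response to $\nu_i^k$, and $\nu_i^k$ meets the fitting condition at $a$. By Claim~\ref{clm:strict}, $(a,\nu^k)\in F(G^k)$.

The games $G^k$ converge to the game obtained from $G$ by tilting each $a_i$ by $(0,0)$. Closedness shows that $(a,\nu)$ is selected there. Axiom~\ref{ax:IF}(a) removes the coins, one player at a time, and so $(a,\nu)\in F(G)$.
\end{proof}

\end{document}
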